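\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}{\mathfrak{l}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

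\begin{document}

\title[Tate--Shafarevich groups in cyclotomic towers]{Tate--Shafarevich groups in cyclotomic towers for elliptic curves without an $\ell$-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Washington's theorem bounds the $\ell$-part of the class number in the cyclotomic $\Z_p$-extension of an abelian field, where $\ell\neq p$. We show that its analogue for elliptic curves is false, even for curves with surjective mod $\ell$ representation. For every odd prime $\ell$ and every prime $p\neq\ell$, we construct such a curve over a CM field for which the $\ell$-rank of the Tate--Shafarevich group grows at least linearly with the degree. For $\ell=3$, the base field can be taken abelian over $\Q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\ell$ and $p$ be distinct primes. A theorem of Washington~\cite{Washington} states that the $\ell$-part of the class number stays bounded along the cyclotomic $\Z_p$-extension of an abelian number field. It is natural to ask whether the same is true of the Tate--Shafarevich group of an elliptic curve. In other $\Z_p$-extensions there is much evidence for statements of this kind. Lamplugh~\cite{Lamplugh} studied curves with complex multiplication in split prime towers. In anticyclotomic towers, non-vanishing theorems for $L$-values modulo $\ell$ were proved by Vatsal~\cite{Vatsal}, by Burungale, He, Kobayashi, and Ota~\cite{BHKO}, and by Burungale, He, Tian, and Ye~\cite{BHTY}.

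One obstruction is known in the cyclotomic case. Dokchitser and Dokchitser~\cite{DD} showed that an isogeny of degree $\ell$ can force the $\ell$-part of the Tate--Shafarevich group to be unbounded. Their argument rests on the isogeny invariance of the Birch and Swinnerton-Dyer quotient, due to Cassels~\cite{Cassels}. This leaves the question of whether Washington's theorem holds for curves that have no $\ell$-isogeny over any layer of the tower. We are not aware of an earlier counterexample over any number field.

In this paper, we answer this question in the negative for every odd $\ell$ and every $p\neq\ell$. Our results are unconditional.

Given a number field $F$, write $G_F$ for its absolute Galois group, $F_\infty$ for its cyclotomic $\Z_p$-extension, and $F_n$ for the layer of degree $p^n$. We will deduce the following from a general criterion, Theorem~\ref{theorem:main}.

\begin{theorem}\label{theorem:sha}
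Let $m>1$ be a power of an odd prime $\ell$, and let $p\neq\ell$ be a prime. Then there is a CM field $F$ and an elliptic curve $E/F$ with the following properties:
\begin{enumerate}
\item The curve $E$ has no complex multiplication, and has good ordinary reduction at all places above $\ell p$.
\item The representation $G_{F_\infty}\to\Aut(E[\ell])$ is surjective.\label{Msurj}
\item For all $n\geq 0$, we have\label{Mgrowth}
\[
|\Sh(E/F_n)[m]|\gg m^{[F_n:\Q]/4},
\]
with an implied constant independent of $n$.
\end{enumerate}
When $m=3$, we may take $F$ to be abelian over $\Q$ of degree at most $2p$.
\end{theorem}

Taking $m=\ell$ in~\eqref{Mgrowth} shows that the $\ell$-rank grows at least linearly with the degree. Taking $m$ large shows that the growth rate of the $\ell$-primary part, per unit of degree, can be as large as we please. By~\eqref{Msurj}, the growth cannot be removed by changing $E$ within its isogeny class.

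If we ask only about Selmer groups, then a single curve over a quadratic field serves for all $p$.

\begin{theorem}\label{theorem:quadratic}
There is an imaginary quadratic field $F$ and an elliptic curve $E/F$ such that, for every prime $p\neq 3$, the representation $G_{F_\infty}\to\Aut(E[3])$ is surjective and
\[
\dim_{\F_3}\Sel_3(E/F_n)\geq p^n-O_p(1).
\]
\end{theorem}

Our method needs complex places, and it needs $\ell$ to be odd. We do not settle the question over $\Q$, over other totally real fields, or for $\ell=2$.

The growth comes from even Galois representations. Let $k$ be the maximal totally real subfield of $F$. Tate's Euler characteristic formula guarantees $m^{[F_n:\Q]}$ classes in $H^1(F_n,E[m])$ with restricted ramification. The Selmer conditions above $\ell$ have total index about $m^{[F_n:\Q]}$, so no class is forced to survive. Suppose, however, that $E[m]$ extends to a $G_k$-module $W$ on which every complex conjugation acts as $-1$. Then the same number of classes is already available in $H^1(k_n,W)$. For these classes, the conditions at two conjugate places above $\ell$ essentially coincide, so only half of the conditions need to be imposed.

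Geometrically, $W$ is the kernel of an isogeny of the abelian surface $\Res_{F/k}E$, and this isogeny is unbalanced in the sense of~\cite{Cassels,DD}. When $\ell=p$, Euler characteristics of Galois submodules were used by Greenberg~\cite[Section~5]{Greenberg} to bound $\mu$-invariants from below. See also Drinen~\cite{Drinen} for $\mu$-invariants over number fields.

In view of the exact sequence
\begin{equation}\label{eq:descent}
0\to B(F_n)/mB(F_n)\to\Sel_m(B/F_n)\to\Sh(B/F_n)[m]\to 0,
\end{equation}
valid for any abelian variety $B/F$, we must also bound a Mordell--Weil rank in the whole tower. We do so by finding a twist of $E$ of order $p$ with trivial $p$-primary Selmer group, following the method of Mazur and Rubin~\cite{MR07,MR10,MR18}. The additional constraint here is that the twisting character must be defined over $k$. Finally, we produce $W$ and $E$ by two applications of a theorem of Moret-Bailly~\cite{MB}. These follow its use by Calegari~\cite{Calegari} to construct Galois representations, and by Taylor~\cite{Taylor} to realise them in the torsion of abelian varieties.

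Section~\ref{sec:setup} collects the results that we need from Galois cohomology and Iwasawa theory. In Section~\ref{sec:even}, we prove the lower bound for the Selmer group, and in Section~\ref{sec:rank}, we construct the twist. The two are combined in Section~\ref{sec:growth}. In Section~\ref{sec:curves}, we construct the curves and deduce Theorems~\ref{theorem:sha} and~\ref{theorem:quadratic}.

\section{The set up}\label{sec:setup}
\subsection{Fields and Selmer groups}
We fix an odd prime $\ell$, a power $m>1$ of $\ell$, and a prime $p\neq\ell$. Implied constants may depend on everything except $n$.

Until the end of Section~\ref{sec:growth}, $k$ is a totally real field and $F/k$ is a totally imaginary quadratic extension, with non-trivial automorphism $\sigma$. We write $w'=\sigma w$ for the conjugate of a place $w$ of $F$. The fields $k_n$ are totally real, so $F_n=Fk_n$. The extension $F_\infty/F$ is unramified outside $p$, and every finite place has an open decomposition group in it. Hence the number of places of $F_n$ above a given prime is $O(1)$.

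Let $\phi$ be an isogeny from an abelian variety $B/F$ to itself. The \emph{Kummer image} at $w$ is the image of $B(F_w)/\phi B(F_w)$ in $H^1(F_w,B[\phi])$, or equivalently the kernel of the map to $H^1(F_w,B)$. The group $\Sel_\phi(B/F)$ consists of the classes in $H^1(F,B[\phi])$ that lie in the Kummer image at every place. At a place of good reduction not dividing $\deg\phi$, the Kummer image is the group $H^1_{\mathrm{ur}}$ of unramified classes.

\subsection{Euler characteristics and duality}
\begin{lemma}\label{lemma:euler}
Let $K$ be a number field and let $X$ be a finite $G_K$-module of $\ell$-power order.
\begin{enumerate}
\item For a finite place $v$, we have $|H^1(K_v,X)|\leq|X|^2$ if $v\nmid\ell$, and $|H^1(K_v,X)|\leq|X|^{[K_v:\Q_\ell]+2}$ if $v\mid\ell$.
\item Suppose that $K$ is totally real and that all complex conjugations act on $X$ as $-1$. Let $\Sigma$ be a finite set of places containing those above $\ell\infty$ and those where $X$ is ramified. Then the group of classes in $H^1(K,X)$ unramified outside $\Sigma$ has order at least $|X|^{[K:\Q]}$.
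\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from the local Euler characteristic formula~\cite[(7.3.1)]{NSW}, since $H^0$ and $H^2$ have order at most $|X|$. For the Galois group of the maximal extension unramified outside $\Sigma$, the global formula~\cite[(8.7.4)]{NSW} reads
\[
\frac{|H^1|}{|H^0|\,|H^2|}=\prod_{v\mid\infty}\frac{|X|}{|H^0(K_v,X)|}.
\]
The denominators on the right are $1$ because $\ell$ is odd.
\end{proof}

Let $E/F$ be an elliptic curve, and let $\cL_w\subseteq H^1(F_w,E[p])$ be the Kummer image for multiplication by $p$. If $w\nmid p$ is finite, then
\begin{equation}\label{eq:localsizes}
|\cL_w|=|H^1_{\mathrm{ur}}(F_w,E[p])|=|E(F_w)[p]|,\qquad |H^1(F_w,E[p])|=|E(F_w)[p]|^2.
\end{equation}
For a finite set $T$ of such places, let $\Sel^T$ be the group obtained from $\Sel_p(E/F)$ by dropping the conditions at $T$. Let $\Sel_T$ be the subgroup of $\Sel_p(E/F)$ of classes that vanish at every place in $T$.

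\begin{lemma}\label{lemma:duality}
We have $|\Sel^T|/|\Sel_T|=\prod_{w\in T}|E(F_w)[p]|$.
\end{lemma}
\begin{proof}
Each $\cL_w$ is its own annihilator under local duality. Thus $\Sel_p(E/F)$ is its own dual Selmer group, and the dual of $\Sel^T$ is $\Sel_T$. Apply the Greenberg--Wiles formula~\cite[(8.7.9)]{NSW} to both pairs and divide. The quotient is $\prod_{w\in T}[H^1(F_w,E[p]):\cL_w]$, which is computed by~\eqref{eq:localsizes}.
\end{proof}

\subsection{Ranks in the tower}
We will use the following standard consequence of Mazur's control theorem.

\begin{lemma}\label{lemma:control}
Let $B/F$ be an abelian variety with good ordinary reduction at all places above $p$. If $B(F)$ and $\Sh(B/F)[p^\infty]$ are finite, then the rank of $B(F_n)$ is $O(1)$.
\end{lemma}
\begin{proof}
By~\cite{Mazur}, see also~\cite{GreenbergControl}, the maps
\[
\Sel_{p^\infty}(B/F_n)\to\Sel_{p^\infty}(B/F_\infty)^{\Gal(F_\infty/F_n)}
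\]
have finite kernel and cokernel. The case $n=0$ shows that the Pontryagin dual of $\Sel_{p^\infty}(B/F_\infty)$ has finite coinvariants. It is therefore a finitely generated torsion module over the Iwasawa algebra, and its $\lambda$-invariant bounds the rank of every $B(F_n)$.
\end{proof}

\section{Selmer groups and even Galois representations}\label{sec:even}
In this section we construct Selmer classes over $F_n$ from cohomology classes over $k_n$. We allow abelian varieties of any dimension, so that the result also applies to twists of order $p$.

\begin{definition}
Let $B/F$ be an abelian variety. We say that $B[m]$ has an \emph{even descent} to $k$ if the action of $G_F$ on $B[m]$ extends to an action of $G_k$ in which every complex conjugation acts as $-1$.
\end{definition}

For the rest of the section, we assume that $\ell$ splits completely in $F$, and that $B/F$ has dimension $d$ and good ordinary reduction at all places above $\ell$.

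\subsection{The local conditions above $\ell$}
Given a place $\fl$ of $\overline{\Q}$ above $\ell$, let $I_\fl$ be its inertia group in $G_\Q$. By our assumption, the decomposition group of $\fl$ is contained in $G_F$. Let $B[m]_\fl^+\subseteq B[m]$ be the kernel of reduction at $\fl$. It has order $m^d$.

\begin{lemma}\label{lemma:ordinary}
Let $w$ be the place of $F_n$ below $\fl$.
\begin{enumerate}
\item We have $B[m]_\fl^+=\sum_{\tau\in I_\fl}(\tau-1)B[m]$.
\item Let $J_w$ be the image of $H^1(F_{n,w},B[m]_\fl^+)$ in $H^1(F_{n,w},B[m])$. The intersection of $J_w$ with the Kummer image has index at most $m^{2d}$ in $J_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the reduction is ordinary, $I_\fl$ acts on $B[m]_\fl^+$ by the cyclotomic character, and trivially on the quotient. Some $\tau\in I_\fl$ has cyclotomic character $-1$, and then $\tau-1$ is invertible on $B[m]_\fl^+$. This gives the first part.

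The points of the formal group $\widehat{B}$ over $\overline{\Q}_\ell$ form a divisible group with $m$-torsion $B[m]_\fl^+$. We obtain an injection
\[
\widehat{B}(F_{n,w})/m\widehat{B}(F_{n,w})\hookrightarrow H^1(F_{n,w},B[m]_\fl^+),
\]
compatible with the Kummer map of $B$. Put $f=[F_{n,w}:\Q_\ell]$. The group $\widehat{B}(F_{n,w})$ is a finitely generated $\Z_\ell$-module of rank $df$, so the source has order at least $m^{df}$. The target has order at most $m^{df+2d}$ by Lemma~\ref{lemma:euler}.
\end{proof}

\subsection{A lower bound for the Selmer group}
\begin{proposition}\label{prop:selmer}
If $B[m]$ has an even descent to $k$, then
\[
|\Sel_m(B/F_n)|\gg m^{d[k_n:\Q]}.
\]
\end{proposition}
\begin{proof}
Write $U$ for $B[m]$ with its action of $G_k$, and put $U_\fl^+=B[m]_\fl^+$. The first part of Lemma~\ref{lemma:ordinary} implies that
\begin{equation}\label{eq:conjugate}
gU_\fl^+=U_{g\fl}^+\qquad\text{for all }g\in G_k,
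\end{equation}
including those $g$ that do not lie in $G_F$.

Let $\Sigma$ be the set of places of $k$ that divide $\ell\infty$, ramify in $F$, or lie below a place of bad reduction for $B$. Then $U$ is unramified outside $\Sigma$. By Lemma~\ref{lemma:euler}, at least $m^{2d[k_n:\Q]}$ classes in $H^1(k_n,U)$ are unramified outside the places above $\Sigma$. Let $H_n$ be the group of those classes whose image in
\[
H^1(k_{n,v},U/U_\fl^+)
\]
vanishes for every $\fl\mid\ell$, where $v$ is the place of $k_n$ below $\fl$. By~\eqref{eq:conjugate}, this condition depends only on $v$. There are $O(1)$ such places $v$, so Lemma~\ref{lemma:euler} gives
\[
|H_n|\geq m^{2d[k_n:\Q]}\prod_{v\mid\ell}m^{-d([k_{n,v}:\Q_\ell]+2)}\gg m^{d[k_n:\Q]}.
\]

As $[F_n:k_n]=2$ and $m$ is odd, restriction embeds $H_n$ in $H^1(F_n,B[m])$. We now impose the Selmer condition at each place $w$ of $F_n$. It holds automatically if $w$ is infinite or does not lie above $\Sigma$. If $w\nmid\ell$ is a finite place above $\Sigma$, it cuts out a subgroup of index at most $m^{4d}$, by Lemma~\ref{lemma:euler}. If $w\mid\ell$, then $H_n$ maps into $J_w$ by construction, so the index is at most $m^{2d}$ by Lemma~\ref{lemma:ordinary}. Only $O(1)$ finite places of $F_n$ lie above $\Sigma$. Hence $H_n\cap\Sel_m(B/F_n)$ has bounded index in $H_n$.
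\end{proof}

\section{Bounding the Mordell--Weil rank}\label{sec:rank}
Our aim in this section is to find a twist of an elliptic curve $E/F$, by a character of $G_k$, to which Lemma~\ref{lemma:control} applies.

\subsection{Twists of order $p$}
Let $L/F$ be a cyclic extension of degree $p$, and let $\gamma$ generate its Galois group. Define
\[
A\coloneqq\ker\left(\Res_{L/F}E\xrightarrow{\ \mathrm{Tr}\ }E\right).
\]
Over $L$, we can identify $A$ with the subvariety of $E^p$ on which the coordinates sum to zero, and $\gamma$ permutes the coordinates cyclically. Thus $A$ is an abelian variety over $F$ of dimension $p-1$, with an action of $\Z[\gamma]/(1+\gamma+\dots+\gamma^{p-1})\cong\Z[\zeta_p]$. Put $\pi=1-\gamma$, so that $\pi^{p-1}$ is $p$ times a unit. The kernel $A[\pi]$ is the diagonal copy of $E[p]$. We may therefore regard the Kummer image of $\pi$ at $w$ as a subgroup $\cL_w^A\subseteq H^1(F_w,E[p])$.

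The following comparison is essentially contained in~\cite{MR07,MR18}. We include the short proof.

\begin{lemma}\label{lemma:twistlocal}
Let $w$ be a place of $F$.
\begin{enumerate}
\item If $w$ splits in $L$, then $\cL_w^A=\cL_w$.
\item Suppose that $w\nmid p$ is finite and unramified in $L$. If $E$ has good reduction at $w$, or multiplicative reduction with $p\nmid\ord_w j(E)$, then $\cL_w^A\subseteq\cL_w$.
\item If $w\nmid p$ is a place of good reduction that ramifies in $L$, then $\cL_w^A\cap\cL_w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, $A$ is a direct factor of $E^p$ over $F_w$. Hence $\cL_w^A$ is the kernel of the diagonal map $H^1(F_w,E[p])\to H^1(F_w,E)^p$, which is $\cL_w$.

In the second case, the geometric component group has order prime to $p$, so $E(F_w^{\mathrm{ur}})$ is $p$-divisible. The same is then true of $A(F_w^{\mathrm{ur}})\cong E(F_w^{\mathrm{ur}})^{p-1}$. It follows that $\cL_w$ and $\cL_w^A$ are contained in $H^1_{\mathrm{ur}}$, and $\cL_w=H^1_{\mathrm{ur}}$ by~\eqref{eq:localsizes}.

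In the third case, let $L_w$ be the completion of $L$ above $w$. Suppose that the Kummer class of $P\in A(F_w)\subseteq E(L_w)$ lies in $\cL_w=H^1_{\mathrm{ur}}$. Then $P=Q-\gamma Q$ for some $Q\in E(L_w^{\mathrm{ur}})$, where $\gamma$ is viewed as a generator of $\Gal(L_w^{\mathrm{ur}}/F_w^{\mathrm{ur}})$. This group acts trivially on the residue field, so $P$ reduces to zero. The kernel of reduction in $E(L_w)$ is uniquely $p$-divisible, and hence so is its subgroup of points of trace zero. Thus $P\in pA(F_w)\subseteq\pi A(F_w)$.
\end{proof}

\subsection{Choosing the ramified places}
For the remainder of this section we make two assumptions.
\begin{enumerate}[label=(R\arabic*)]
\item The image of $G_F$ in $\Aut(E[p])$ contains $\SL_2(\F_p)$.\label{Rimage}
\item There is a finite place $v_0\nmid\ell p$ of $k$ that splits in $F$ into $w_0$ and $w_0'$, such that $E$ has multiplicative reduction at $w_0$ with $p\nmid\ord_{w_0}j(E)$, and good reduction at $w_0'$.\label{Rplace}
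\end{enumerate}
Fix a finite set $\Sigma$ of places of $k$ with $v_0\notin\Sigma$. We take it to contain the places above $\ell p\infty$, the places ramified in $F$, and all places other than $v_0$ that lie below a place of bad reduction. We also take it large enough that the ring $\cO_\Sigma$ of $\Sigma$-integers of $k$ is principal. Set
\[
\Omega\coloneqq F\left(\mu_p,(\cO_\Sigma^\times)^{1/p}\right).
\]
This is a finite Galois extension of $k$, unramified at $v_0$.

\begin{lemma}\label{lemma:character}
Let $v\notin\Sigma$ be a place of $k$ that splits completely in $\Omega$. Then there is a character $\chi_v:G_k\to\Z/p\Z$ that is ramified exactly at $v$, and is trivial on the decomposition groups of the places in $\Sigma$.
\end{lemma}
\begin{proof}
Since $\cO_\Sigma$ is principal, the id\`ele class group of $k$ is
\[
\Big(\prod_{u\in\Sigma}k_u^\times\times\prod_{u\notin\Sigma}\cO_u^\times\Big)\Big/\cO_\Sigma^\times.
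\]
The field $k_v$ contains $\mu_p$, so there is a surjection $\cO_v^\times\to\Z/p\Z$. It kills $\cO_\Sigma^\times$, whose elements are $p$-th powers in $k_v$. Extend it trivially to the other factors and apply class field theory.
\end{proof}

\begin{lemma}\label{lemma:chebotarev}
Let $x\in H^1(F,E[p])$ be non-zero. There are infinitely many places $w$ of $F$ such that
\begin{itemize}
\item the place of $k$ below $w$ splits completely in $\Omega$;
\item $|E(F_w)[p]|=p$ and $E(F_{w'})[p]=0$;
\item the image of $x$ in $H^1(F_w,E[p])$ is non-zero.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the action of $G_F$ on $E[p]\times E^\sigma[p]$. By~\ref{Rplace} and the theory of the Tate curve, an element of inertia at $w_0$ acts as $(u,1)$, where $u$ is a transvection. This element lies in the normal subgroup $G_\Omega$, because $\Omega$ is unramified at $v_0$. The conjugates of $u$ in $\SL_2(\F_p)$ generate $\SL_2(\F_p)$, so~\ref{Rimage} shows that the image of $G_\Omega$ contains $\SL_2(\F_p)\times 1$. Arguing in the same way at $w_0'$, we find that it contains $\SL_2(\F_p)\times\SL_2(\F_p)$.

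Let $z=-1$ if $p$ is odd, and let $z\in\SL_2(\F_2)$ have order $3$ if $p=2$. The group $\langle z\rangle$ is normal in $\GL_2(\F_p)$, has order prime to $p$, and fixes no non-zero vector. Put $N=\Omega(E[p],E^\sigma[p])$. The element $(z,1)$ of $\Gal(N/\Omega)$ generates a normal subgroup of $\Gal(N/F)$, and inflation--restriction gives
\[
H^1(\Gal(N/F),E[p])=0.
\]
Hence a cocycle $c$ representing $x$ restricts to a non-zero $G_F$-equivariant homomorphism $G_N\to E[p]$. This homomorphism is surjective, as $E[p]$ is irreducible.

Choose $\tau\in G_\Omega$ acting as $(u,z)$. After multiplying $\tau$ by an element of $G_N$, we may assume that $c(\tau)\notin(u-1)E[p]$. Let $N'/F$ be a finite Galois extension that contains $N$ and through which $c$ factors. The Chebotarev density theorem provides infinitely many places $w$ of $F$ that are split over $k$, are unramified in $N'$, and have Frobenius conjugate to $\tau$. These places have the required properties. For the condition at $w'$, note that $E(F_{w'})[p]\cong E^\sigma(F_w)[p]$.
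\end{proof}

\subsection{A twist with trivial Selmer group}
\begin{proposition}\label{prop:twist}
Assume~\ref{Rimage} and~\ref{Rplace}, and suppose that $\Sel_p(E/F)\neq0$. Then there is a totally real cyclic extension $M/k$ of degree $p$ such that, with $L=MF$,
\begin{itemize}
\item every place above $\ell p$ splits in $L/F$, and some other place ramifies;
\item $A(F)$ is finite and $\Sh(A/F)[p^\infty]=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $r=\dim_{\F_p}\Sel_p(E/F)$. At a place $w\nmid p$ given by Lemma~\ref{lemma:chebotarev}, the group $\cL_w$ has order $p$. We apply the lemma $r$ times, each time to a non-zero Selmer class that vanishes at the places already chosen. This yields a set $T=\{w_1,\dots,w_r\}$ with $\Sel_T=0$. We may assume that the places $v_1,\dots,v_r$ of $k$ below $T$ are distinct and lie outside $\Sigma\cup\{v_0\}$. Lemma~\ref{lemma:duality} gives $|\Sel^T|=p^r$, and therefore
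\begin{equation}\label{eq:relaxed}
\Sel^T=\Sel_p(E/F).
\end{equation}

Let $M$ be the field cut out by $\chi_{v_1}+\dots+\chi_{v_r}$. It is ramified exactly at $v_1,\dots,v_r$, and all places in $\Sigma$ split in it. In particular $M$ is totally real and the first assertion holds.

We claim that $\cL_w^A\subseteq\cL_w$ for every $w\notin T$. For $w$ above $\Sigma$, this is the first part of Lemma~\ref{lemma:twistlocal}. For $w=w_i'$ with $1\leq i\leq r$, we have $H^1(F_w,E[p])=0$ by~\eqref{eq:localsizes}. All remaining places, including $w_0$ and $w_0'$, are covered by the second part of Lemma~\ref{lemma:twistlocal}.

The claim and~\eqref{eq:relaxed} give $\Sel_\pi(A/F)\subseteq\Sel_p(E/F)$. The third part of Lemma~\ref{lemma:twistlocal} then gives $\Sel_\pi(A/F)\subseteq\Sel_T=0$. Hence $A(F)=\pi A(F)$ and $\Sh(A/F)[\pi]=0$. The second assertion follows, since $\pi^{p-1}$ is $p$ times a unit and $A(F)$ is finitely generated.
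\end{proof}

\section{The growth of the Tate--Shafarevich group}\label{sec:growth}
We now gather the hypotheses of the previous two sections.

\begin{definition}[admissible curves]\label{def:admissible}
An elliptic curve $E/F$ is \emph{admissible} for $(m,p)$ if it satisfies the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item The prime $\ell$ splits completely in $F$, and $E$ has good ordinary reduction at all places above $\ell p$.\label{Aord}
\item The module $E[m]$ has an even descent to $k$.\label{Aeven}
\item The representation $G_F\to\Aut(E[\ell])$ is surjective.\label{Asurj}
\item Conditions~\ref{Rimage} and~\ref{Rplace} hold.\label{Arank}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:surjective}
Assume~\ref{Asurj}, and let $F'/F$ be an abelian extension, possibly infinite, in which the rational prime $\ell$ is unramified. Then $G_{F'}\to\Aut(E[\ell])$ is surjective.
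\end{lemma}
\begin{proof}
The image contains the commutator subgroup of $\GL_2(\F_\ell)$, which is $\SL_2(\F_\ell)$ since $\ell$ is odd. The determinant is already surjective on an inertia group above $\ell$.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $E/F$ be admissible for $(m,p)$. Then there is a totally real cyclic extension $M/k$ of degree $1$ or $p$ such that, with $L=MF$, the representation $G_{L_\infty}\to\Aut(E[\ell])$ is surjective and
\[
|\Sh(E/L_n)[m]|\gg m^{[L_n:\Q]/4}.
\]
\end{theorem}
\begin{proof}
Suppose first that $\Sel_p(E/F)=0$, and take $M=k$. By Lemma~\ref{lemma:control}, the group $E(F_n)/mE(F_n)$ has bounded order. Proposition~\ref{prop:selmer} and~\eqref{eq:descent} then give $|\Sh(E/F_n)[m]|\gg m^{[F_n:\Q]/2}$.

Otherwise, take $M$ and $A$ from Proposition~\ref{prop:twist}. At each place above $\ell p$, the variety $A$ is locally isomorphic to $E^{p-1}$, so it has good ordinary reduction. Let $W$ be an even descent of $E[m]$, and let $\Lambda$ be the augmentation ideal of $\Z[\Gal(M/k)]$. The $G_k$-module $\Lambda\otimes W$ restricts to $A[m]$ on $G_F$. Since $M$ is totally real, complex conjugations act trivially on $\Lambda$, so $A[m]$ has an even descent. Proposition~\ref{prop:selmer}, Lemma~\ref{lemma:control}, and~\eqref{eq:descent} now give
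\[
|\Sh(A/F_n)[m]|\gg m^{(p-1)[k_n:\Q]}.
\]

The extension $L/F$ is ramified at a place not above $p$, so $L\cap F_\infty=F$ and $L_n=LF_n$. The natural isogeny $A\times E\to\Res_{L/F}E$ has degree $p^2$, which is prime to $m$. By Shapiro's lemma,
\[
\Sh(E/L_n)[m]\cong\Sh(A/F_n)[m]\oplus\Sh(E/F_n)[m].
\]
The required bound follows because
\[
(p-1)[k_n:\Q]=\frac{p-1}{2p}[L_n:\Q]\geq\frac14[L_n:\Q].
\]
In both cases $L_\infty/F$ is abelian and $\ell$ is unramified in $L_\infty$, so Lemma~\ref{lemma:surjective} gives the surjectivity.
\end{proof}

\section{Construction of admissible curves}\label{sec:curves}
We first choose local curves, then an even Galois module with the corresponding local behaviour, and finally a point on the associated twist of a modular curve. Both global steps use the following result.

\begin{theorem}[{Moret-Bailly~\cite[Th\'eor\`eme~1.3]{MB}}]\label{theorem:MB}
Let $X$ be a smooth geometrically irreducible quasi-projective variety over a number field $K$. Let $S$ be a finite set of places of $K$, and for each $v\in S$ let $U_v\subseteq X(K_v)$ be a non-empty open set. Then there is a finite extension $K'/K$ in which all places in $S$ split completely, and a point of $X(K')$ whose image at every place above $v\in S$ lies in $U_v$.
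\end{theorem}

\subsection{Local curves}
Let $K=\Q$, unless $(\ell,p)=(7,2)$. In that case let $K=\Q(\sqrt{29})$, in which $7$ splits and $2$ is inert. We call two elliptic curves $C,C'$ over a local field \emph{opposite} if there is a Galois-equivariant isomorphism $C[m]\to C'[m]$ that inverts the Weil pairing.

\begin{lemma}\label{lemma:localcurves}
There is a finite set $S$ of finite places of $K$, consisting of the places above $\ell p$ and three further places $s_0,s_1,s_2$, and for each $v\in S$ a pair of opposite curves $C_v,C_v'$ over $K_v$, such that
\begin{itemize}
\item for $v\mid\ell p$, both curves have good ordinary reduction;
\item $C_{s_0}$ has multiplicative reduction with $\ord j=-m$, and $C_{s_0}'$ has good reduction;
\item $C_{s_1}$ has multiplicative reduction with $\ord j=-1$;
\item $C_{s_2}$ has good reduction, and its Frobenius polynomial is irreducible modulo $\ell$ and modulo $p$.
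\end{itemize}
\end{lemma}
\begin{proof}
A curve is opposite to itself if its $m$-torsion has an equivariant automorphism of determinant $-1$. This holds at a place $v\nmid\ell$ of good reduction whenever the Frobenius polynomial is separable modulo $\ell$. Indeed, the $m$-torsion is then free of rank one over a quadratic \'etale $\Z/m\Z$-algebra, and the norm is surjective on its units. We also recall that every integer $a$ prime to $q$ with $a^2\leq4q$ is the trace of an ordinary elliptic curve over $\F_q$; see~\cite[Theorem~4.1]{Waterhouse}.

For $v\mid\ell$, let $C_v=C_v'$ be the canonical lift to $\Z_\ell$ of an ordinary curve over $\F_\ell$. Its $m$-torsion is the direct sum of its connected and \'etale parts, so it is opposite to itself.

For $v\mid p$ with residue field $\F_q$, let $C_v=C_v'$ lift an ordinary curve whose trace $a$ satisfies $\ell\nmid a^2-4q$. We can take $a=1$ unless $\ell\mid4q-1$, and by the choice of $K$ this exception occurs only when $q=p$ is odd. In that case take $a=2$ if $\ell\neq3$. If $\ell=3$, then $p\equiv1\bmod 3$, so $p\geq7$ and we take $a=3$.

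Fix an elliptic curve $C/K$, and let $s_0\nmid\ell p$ be a place of good reduction that splits completely in $K(C[m])$. Put $C_{s_0}'=C$, and let $C_{s_0}$ be the Tate curve whose parameter is the $m$-th power of a uniformiser. All $m$-torsion points of both curves are rational over $K_{s_0}$, so the curves are opposite.

Let $s_1$ be any further finite place, with uniformiser $t$. Take the Tate curves with parameters $t$ and $t^{m-1}$. The map that is the identity on $\mu_m$ and sends $t^{1/m}$ to $t^{1/m}t^{-1}$ is equivariant and inverts the Weil pairing.

Finally, let $s_2$ be a further place whose residue field has prime order $q>(\ell p)^2$ with $q\equiv1\bmod\ell p$. For each prime $r$, an element of order $r+1$ in $\F_{r^2}^\times$ has norm $1$ and does not lie in $\F_r$. Hence there is $0<a\leq\ell p$ such that $X^2-aX+1$ is irreducible modulo $\ell$ and modulo $p$. Let $C_{s_2}=C_{s_2}'$ lift a curve over $\F_q$ with trace $a$.
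\end{proof}

\subsection{An even Galois module}
\begin{lemma}\label{lemma:module}
There is a totally real finite extension $k'/K$, a totally imaginary quadratic extension $F'/k'$, and a $G_{k'}$-module $W$, free of rank $2$ over $\Z/m\Z$, with the following properties.
\begin{enumerate}
\item All places in $S$ split completely in $F'$.
\item Every complex conjugation acts on $W$ as $-1$.
\item There is a perfect alternating $G_{F'}$-equivariant pairing $e:W\times W\to\mu_m$.
\item For each place of $k'$ above $v\in S$, the two places of $F'$ above it can be labelled $w,w'$ so that $(W,e)$ is isomorphic to $C_v[m]$ over $F'_w$ and to $C_v'[m]$ over $F'_{w'}$, with their Weil pairings.
\end{enumerate}
If $m=3$, we may take $k'=\Q$.
\end{lemma}
\begin{proof}
Let $\cG$ be a finite \'etale group scheme over $K$. Let $V$ be the open subset of its regular representation on which it acts freely, and put $X_\cG=V/\cG$. This variety is smooth and geometrically irreducible. For any extension $K'/K$, taking fibres gives a map
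\begin{equation}\label{eq:versal}
X_\cG(K')\to H^1(K',\cG).
\end{equation}
It is surjective, because every twist of $V$ is open in an affine space by Hilbert's Theorem~90. It is locally constant when $K'$ is a local field, because $V\to X_\cG$ is finite \'etale.

Choose a totally imaginary quadratic extension of $K$ in which the places in $S$ split, and let $\varepsilon$ be its character. Take
\[
\cG=\SL\big((\mu_m\otimes\varepsilon)\oplus\Z/m\Z\big).
\]
Then $H^1(K',\cG)$ classifies the $G_{K'}$-modules $W$, free of rank $2$ over $\Z/m\Z$, equipped with a perfect alternating pairing $e$ into $\mu_m$ such that
\begin{equation}\label{eq:pairing}
e(gx,gy)=g\big(e(x,y)\big)^{\varepsilon(g)}.
\end{equation}
At a real place, $\mu_m\otimes\varepsilon$ is trivial, so we may prescribe the module on which complex conjugation acts as $-1$. At $v\in S$, the character $\varepsilon$ is trivial, and we prescribe $C_v[m]$. Theorem~\ref{theorem:MB}, applied to $X_\cG$ with these conditions, gives $k'$ and $(W,e)$. Let $F'/k'$ be the extension cut out by $\varepsilon$.

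The first three properties are now clear. By construction, $(W,e)$ is isomorphic to $C_v[m]$ at one of the two places in the last property. We pass to the other place by an element $g$ with $\varepsilon(g)=-1$. By~\eqref{eq:pairing}, this gives the same local module with the inverse pairing, which is isomorphic to $C_v'[m]$.

Suppose now that $m=3$, so that $K=\Q$. We take instead the constant group $\cG=\GL_2(\F_3)$. Plans~\cite{Plans} proved that $X_\cG$ is rational over $\Q$, so it satisfies weak approximation. By~\eqref{eq:versal}, there is a two-dimensional $\F_3[G_\Q]$-module $W$ on which complex conjugation acts as $-1$, and which is isomorphic to $C_v[3]$ at each $v\in S$. Define $\varepsilon$ by $\det W\cong\mu_3\otimes\varepsilon$. This quadratic character is odd, and is trivial at each $v\in S$. Let $F'$ be the field that it cuts out, and choose a pairing $e$ satisfying~\eqref{eq:pairing}. There are only two perfect alternating pairings on $W$, and they are inverse to each other. Hence $(W,e)$ is isomorphic to $C_v[3]$ at one of the places above $v$, and we conclude as before.
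\end{proof}

\subsection{A twisted modular curve}
\begin{proposition}\label{prop:existence}
There is a totally real field $k$, a totally imaginary quadratic extension $F/k$, and an elliptic curve $E/F$ that is admissible for $(m,p)$. If $m=3$, we may take $k=\Q$.
\end{proposition}
\begin{proof}
Take $F'/k'$ and $(W,e)$ from Lemma~\ref{lemma:module}. Let $Y/F'$ be the moduli space of elliptic curves $E$ with an isomorphism $W\to E[m]$ that carries $e$ to the Weil pairing. It is a fine moduli space because $m\geq3$. It is a twist of the affine modular curve $Y(m)$, so it is smooth and geometrically irreducible. The same is therefore true of $Z=\Res_{F'/k'}Y$.

At a real place of $k'$ we have $Z(\mathbb{R})=Y(\mathbb{C})\neq\emptyset$. At a place of $k'$ above $v\in S$, the local points of $Z$ form the set $Y(F'_w)\times Y(F'_{w'})$. By Lemma~\ref{lemma:module}, this contains a point with underlying curves $(C_v,C_v')$. Nearby points correspond to curves with nearby Weierstrass equations, so the reduction properties listed in Lemma~\ref{lemma:localcurves} hold on an open neighbourhood of this point.

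Apply Theorem~\ref{theorem:MB} to $Z$, with these neighbourhoods and with all the real places. We obtain a totally real extension $k/k'$ and a point of $Z(k)=Y(F)$, where $F=kF'$. All places in $S$ split completely in $F$. Let $E/F$ be the corresponding curve.

When $m=3$, no extension of $k'=\Q$ is needed. The smooth compactification of $Y$ has genus $0$. Geometrically, the universal curve is the Hesse pencil, whose singular fibres are four of type $I_3$. Its Hodge bundle is therefore a line bundle of degree $1$ defined over $F'$. Thus $Y$ is open in $\mathbb{P}^1_{F'}$, and weak approximation supplies the required point with $F=F'$.

It remains to check Definition~\ref{def:admissible}. Conditions~\ref{Aord} and~\ref{Aeven} hold by construction. Since $p\nmid m$, any place of $k$ above $s_0$ satisfies~\ref{Rplace}. The places above $s_2$ show that $E[\ell]$ and $E[p]$ are irreducible. Inertia above $s_1$ gives a transvection on $E[\ell]$, and inertia above $s_0$ gives a transvection on $E[p]$. For any prime $r$, an irreducible subgroup of $\GL_2(\F_r)$ of order divisible by $r$ contains $\SL_2(\F_r)$; see~\cite[Proposition~15]{Serre}. This proves~\ref{Rimage}. It also proves~\ref{Asurj}, because $\ell$ is unramified in $F$ and so the determinant of $E[\ell]$ is surjective.
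\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:sha}]
Apply Theorem~\ref{theorem:main} to the curve given by Proposition~\ref{prop:existence}, and take the CM field $L=MF$ as the base field. Good ordinary reduction is preserved by base change. The curve has no complex multiplication, since its $j$-invariant is not integral. If $m=3$, then $L$ is the compositum of an imaginary quadratic field and a cyclic extension of $\Q$ of degree $1$ or $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:quadratic}]
By Proposition~\ref{prop:existence}, there is a curve $E$ over an imaginary quadratic field $F$ that is admissible for $(3,2)$. The hypotheses of Proposition~\ref{prop:selmer} and condition~\ref{Asurj} do not involve $p$. We may therefore apply Proposition~\ref{prop:selmer} and Lemma~\ref{lemma:surjective} to this one curve for every $p\neq3$, with $m=3$, $d=1$, and $[k_n:\Q]=p^n$.
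\end{proof}

\end{document}
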